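\documentclass[a4paper,12pt]{article}
\usepackage{times}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{indentfirst}

\newcommand{\pa}{\partial}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bn}{\mathbf{n}}

\begin{document}

\title{\large\textbf{On the sign of the gravitational flux in the
Relativistic Theory of Gravitation}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The flux of gravitational radiation is derived from the full nonlinear
equations and is shown to be negative for certain exact solutions without
incoming waves. The causality condition of the theory is shown to forbid
radiation of every polarization and to make the total energy of an isolated
system positive.
\end{abstract}

Loskutov \cite{Los} asserted that in the Relativistic Theory of Gravitation
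(RTG) nonlinear terms make the flux radiated by any bounded source positive.
Gershtein, Logunov and Mestvirishvili restated his calculation in
\cite{GLM06}, and argued in \cite{GLM09} that the causality condition is by
itself enough to remove waves of negative energy. Such waves have long been
known in the linear theory \cite{ghost}, whose flux formula has been applied
to binary systems \cite{lin}. The contention of \cite{Los,GLM06,GLM09} is that
the complete theory behaves differently. Pitts and Schieve \cite{PS07}
regarded the nonlinear question as open, and remarked that no solution with
negative total energy was known.

In this article we decide the question for asymptotically Minkowskian fields.
We obtain a flux formula valid to all orders in the field (statement I below),
and construct global solutions which contradict the assertion of
\cite{Los,GLM06} (statement II). We then prove that the causality condition
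excludes all radiation (statement III), and that it implies a positive energy
theorem for sources of arbitrary strength (statement IV).

We use Galilean coordinates $x=(t,\bx)$, with $r=|\bx|$,
$\gamma_{\mu\nu}=\mathrm{diag}(1,-1,-1,-1)$ and a fixed graviton mass $m>0$.
The RTG equations read
\begin{equation}
\E^{\mu\nu}\equiv G^{\mu\nu}+\frac{m^2}{2}M^{\mu\nu}=8\pi T^{\mu\nu},\qquad
M_{\mu\nu}=g_{\mu\nu}+\gamma_{\mu\nu}
-\frac12 g_{\mu\nu}g^{\alpha\beta}\gamma_{\alpha\beta},
\label{field}
\end{equation}
\begin{equation}
\pa_\mu\phi^{\mu\nu}=0,\qquad
\tilde g^{\mu\nu}\equiv\sqrt{-g}\,g^{\mu\nu}=\gamma^{\mu\nu}+\phi^{\mu\nu}.
\label{gauge}
\end{equation}
Indices of the Einstein tensor $G$ and of $M$ are moved with $g_{\mu\nu}$, all
others with $\gamma_{\mu\nu}$. Solutions are assumed smooth. We write $|f|$
for the Euclidean norm of the components of $f$, and $|f|_j$ for the sum of
these norms over the derivatives of orders $0,\dots,j$ at a point. The norm of
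$L^2(\mathbb R^3)$ is $\|f\|$, and $C,c$ are positive constants. We also put
\[
\D=\gamma^{\alpha\beta}\pa_\alpha\pa_\beta+m^2,\qquad
\langle f,f'\rangle=f^{\mu\nu}f'_{\mu\nu}-\frac12 f^\mu_\mu f'^{\,\nu}_\nu .
\]

Given (\ref{gauge}), Eq.~(\ref{field}) is equivalent to the following
equation for the total energy-momentum tensor
$\tau^{\mu\nu}=(-g)(T^{\mu\nu}+t_g^{\mu\nu})$:
\begin{align}
16\pi\tau^{\mu\nu}
&=m^2\phi^{\mu\nu}+\pa_\alpha\pa_\beta
(\tilde g^{\mu\nu}\tilde g^{\alpha\beta}
-\tilde g^{\mu\beta}\tilde g^{\nu\alpha})\nonumber\\
&=\D\phi^{\mu\nu}+\pa_\alpha\pa_\beta
(\phi^{\mu\nu}\phi^{\alpha\beta}-\phi^{\mu\beta}\phi^{\nu\alpha}).
\label{tau}
\end{align}
The brackets are antisymmetric in $\nu,\beta$, so $\pa_\nu\tau^{\mu\nu}=0$
exactly. The tensor $t_g$ is the Landau--Lifshitz expression together with the
nonlinear part of the mass term; it is written out in Eq.~(5) of \cite{GLM06}.
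It is a smooth function of $\phi$ and $\pa\phi$ which vanishes to second
order, and
\begin{align*}
16\pi(-g)t_g^{0i}={}&\frac12\langle\pa^0\phi,\pa^i\phi\rangle
+\pa_\alpha\phi^{0\sigma}\pa^\alpha\phi^i_\sigma
-m^2\phi^{0\sigma}\phi^i_\sigma\\
&-\pa_\alpha\phi^{i\sigma}\pa^0\phi^\alpha_\sigma
-\pa_\alpha\phi^{0\sigma}\pa^i\phi^\alpha_\sigma+O(|\phi|_1^3).
\end{align*}
By (\ref{gauge}), the four terms after the first add up to
$\pa_\alpha U^{i\alpha}-\phi^{0\sigma}\D\phi^i_\sigma$, where
\[
U^{i\alpha}=\phi^{0\sigma}\pa^\alpha\phi^i_\sigma
-\phi^{i\sigma}\pa^0\phi^\alpha_\sigma
-\phi^{0\sigma}\pa^i\phi^\alpha_\sigma .
\]
Wherever the field is weak, (\ref{tau}) gives $\D\phi=O(|T|+|\phi|_2^2)$, and
therefore
\begin{equation}
\tau^{0i}=\frac{1}{32\pi}\langle\pa^0\phi,\pa^i\phi\rangle
+\frac{1}{16\pi}\pa_\alpha U^{i\alpha}+O(|T|+|\phi|_2^3).
\label{density}
\end{equation}

The prescription of \cite{GLM06} is to discard the last term of (\ref{tau})
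and to evaluate $16\pi(-g)t_g-\D\phi$ on a solution of
$g_{\alpha\beta}\pa^\alpha\pa^\beta\phi+m^2\phi=0$. That equation keeps some
quadratic terms of the field equations and omits others of the same order. On
a true vacuum solution the expression in question equals the discarded term,
whose flux through a closed surface is merely a time derivative. We therefore
use the conserved tensor $\tau^{\mu\nu}$ itself, and evaluate it on solutions
of (\ref{field}), (\ref{gauge}).

Consider a solution which for $t\ge0$ is the sum of a near field and a
dispersing wave, $\phi=\chi+u$, with
\begin{equation}
|\chi|_2+|T|\le Ce^{-\kappa r},\qquad |u|_2\le C(1+t)^{-3/2},\qquad
u=0\ \text{ for }\ r\ge t+b,
\label{class}
\end{equation}
where $\kappa,b>0$. Nothing is assumed small, and $\chi$ may depend on time.
The rate $t^{-3/2}$ is the usual one for massive waves; it will be proved for
the solutions constructed below.

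By (\ref{class}) the field is weak at large $r$, uniformly in $t$. Hence
$|\D u|\le Ce^{-\kappa r}+C(1+t)^{-3}$. Since also $|\D u|\le C(1+t)^{-3/2}$,
we have
\[
|\D u|\le C(1+t)^{-5/4}e^{-\kappa r/6}+C(1+t)^{-3},\qquad
\|\D u\|\le C(1+t)^{-5/4}.
\]
The last bound is integrable in time. By Duhamel's formula, $u$ then converges
in the norm $\|u\|+\|\pa u\|$, as $t\to\infty$, to a free wave
\begin{equation}
u_+^{\mu\nu}=16\pi\int\frac{d^3k}{2\omega(2\pi)^3}
\bigl(iA^{\mu\nu}(\bk)e^{-ikx}+\text{c.c.}\bigr),\qquad A\in L^2(d^3k).
\label{free}
\end{equation}
Here $k^\mu=(\omega,\bk)$ and $\omega^2=\bk^2+m^2$; we put $q=|\bk|/\omega$.
The normalization is such that the retarded solution of $\D u=16\pi S$ has
amplitude $A=\hat S(k)=\int e^{ikx}S\,d^4x$.

The quantity $\pa_\mu u^{\mu\nu}=-\pa_\mu\chi^{\mu\nu}$ is bounded both by
$Ce^{-\kappa r}$ and by $C(1+t)^{-3/2}$, so it tends to zero in $L^2$. On the
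other hand, by the Riemann--Lebesgue lemma $\|\pa_\mu u_+^{\mu\nu}\|^2$ tends
to a positive multiple of $\int|k_\mu A^{\mu\nu}|^2\omega^{-2}d^3k$. Thus
\begin{equation}
k_\mu A^{\mu\nu}=0.
\label{trans}
\end{equation}

Let $\Theta(\bn)$ be a smooth function of the direction $\bn=\bx/r$, and let
$\zeta\in C_0^\infty(1,2)$ have integral one. The energy radiated with angular
weight $\Theta$ is
\begin{equation}
J[\Theta]=\lim_{R\to\infty}\int_0^{R^3}\!dt\int d^3x\,
\frac1R\,\zeta\Bigl(\frac rR\Bigr)\Theta(\bn)\,n^i\tau^{0i}
\equiv\oint\Theta\,\frac{dJ}{d\Omega}\,d\Omega .
\label{Jdef}
\end{equation}
This is the flux averaged over spheres with radii between $R$ and $2R$. The
observation time $R^3$ is chosen long enough for slow waves to pass, but short
compared with $e^{\kappa R}$.

Insert (\ref{density}) into (\ref{Jdef}). Terms containing $\chi$ or $T$
contribute $O(R^5e^{-\kappa R})$. For large $R$ the wave $u$ vanishes in the
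shell until $t=R/2$. So the cubic terms contribute at most
$CR^2\int_{R/2}^\infty t^{-9/2}dt=O(R^{-3/2})$. After integration by parts,
the term with $U$ contributes at most
$CR\int_{R/2}^\infty t^{-3}dt+CR^{-7}=O(R^{-1})$. With $t=\lambda R$ there
remains
\begin{equation}
\int_{1/2}^{R^2}\!d\lambda\;\frac{1}{32\pi}\int d^3x\,B^i(\bx/t)\,
\langle\pa^0u,\pa^iu\rangle,\qquad
B^i(\mathbf y)=\zeta(\lambda|\mathbf y|)\,
\Theta\Bigl(\frac{\mathbf y}{|\mathbf y|}\Bigr)\frac{y^i}{|\mathbf y|}.
\label{rem}
\end{equation}
The inner integral is bounded by $C\lambda^{-3}$. We may therefore take the
limit at fixed $\lambda$, and in doing so replace $u$ by $u_+$.

We use the familiar fact behind scattering into cones \cite{Dol}. For
$B\in C_0^\infty$, the operator $e^{it\omega}B(\bx/t)e^{-it\omega}$ on $L^2$
converges strongly to multiplication by $B(\bk/\omega)$ in momentum space.
Indeed, for $B(\mathbf y)=e^{i\mathbf p\mathbf y}$ it acts as
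\[
f(\bk)\mapsto e^{it[\omega(\bk)-\omega(\bk-\mathbf p/t)]}f(\bk-\mathbf p/t)
\ \longrightarrow\ e^{i\mathbf p\bk/\omega}f(\bk),
\]
and the general case follows by Fourier integration over $\mathbf p$. In
(\ref{rem}), products of two factors with the same sign of frequency then
carry $e^{\mp2i\omega t}$ and disappear by the Riemann--Lebesgue lemma. By
Parseval's identity, the other products make the integrand of the
$\lambda$-integral tend to
\[
\frac{1}{2\pi^2}\int d^3k\;q\,\zeta(\lambda q)\,\Theta(\bk/|\bk|)\,
\langle A,\bar A\rangle .
\]
Finally, $\int_{1/2}^\infty q\,\zeta(\lambda q)\,d\lambda=1$ and
$d^3k=\omega^2q\,d\omega\,d\Omega$.

To display the polarizations, direct the third axis along $\bk$ and put
$A_\perp=A^{11}+A^{22}$, $A_\parallel=(m^2/\omega^2)A^{33}$. Equation
(\ref{trans}) gives $A^{0\nu}=qA^{3\nu}$ and
$A^\mu_\mu=-(A_\perp+A_\parallel)$. We arrive at the first result.

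\medskip
\textbf{I.} \textit{For every solution of the nonlinear equations with the
properties (\ref{class}), the limit (\ref{Jdef}) exists, and}
\begin{align}
\frac{dJ}{d\Omega}
&=\frac{1}{2\pi^2}\int_m^\infty\!d\omega\,\omega^2q\,\langle A,\bar A\rangle
\nonumber\\
&=\frac{1}{\pi^2}\int_m^\infty\!d\omega\,\omega^2q\,\Bigl\{|A^{12}|^2
+\frac14|A^{11}-A^{22}|^2
+\frac{m^2}{\omega^2}\bigl(|A^{13}|^2+|A^{23}|^2\bigr)\nonumber\\
&\hspace{9em}+\frac1{12}|A_\perp-2A_\parallel|^2
-\frac1{12}|A_\perp+A_\parallel|^2\Bigr\}.
\label{flux}
\end{align}

Thus the nonlinear terms change the amplitude $A$ but leave the quadratic form
of the linear theory intact. Apart from the normalization of the Fourier
transform, the formula of \cite{Los,GLM06} has $\frac34|A_\parallel|^2$ in
place of the last two terms, with the source in place of $A$.

Positivity survives in special cases. In the rest frame of $k$ the amplitude
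is a $3\times3$ matrix, and
$\langle A,\bar A\rangle=\mathrm{tr}\,AA^\dagger-\frac12|\mathrm{tr}\,A|^2$.
Since $|\mathrm{tr}\,A|^2\le\mathrm{rank}\,A\cdot\mathrm{tr}\,AA^\dagger$,
the flux is nonnegative if this matrix is traceless or degenerate. The latter
holds in lowest order for a source whose momenta and stresses are parallel to
a fixed plane.

It could still be objected that the nonlinear equations never produce an
amplitude with negative flux. We now show that they do. Let $S^{\mu\nu}$ be
any smooth symmetric tensor with $\pa_\mu S^{\mu\nu}=0$ and with compact
support in $\{0<t<a,\ r<a\}$. Suppose that it is invariant under the three
reflections $x^i\to-x^i$, which prevents recoil. Let $u_1$ be the retarded
solution of $\D u_1=16\pi S$. It satisfies (\ref{gauge}) and vanishes for
$r\ge t+a$. Our first task is to find an exact vacuum solution $v$ for
$t\ge a$ that is close to $\eps u_1$, where $\eps>0$ is small.

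On the surface $t=a$, let $h_{ij}=-g_{ij}$ be the induced metric, $K_{ij}$ the
second fundamental form and $N^\mu$ the future unit normal. By the
Gauss--Codazzi equations, $H=G_{\mu\nu}N^\mu N^\nu$ and $H_i=G_{\mu i}N^\mu$
depend only on $h_{ij}$, $K_{ij}$ and their spatial derivatives. Since
$g^{\alpha\beta}\gamma_{\alpha\beta}
=\gamma_{\alpha\beta}N^\alpha N^\beta+\sum_ih^{ii}$, the constraints
$\E^{0\nu}=0$ become
\begin{equation}
N^i=\frac{2H_i}{m^2},\qquad
(N^0)^2=\sum_i\bigl[(N^i)^2+h^{ii}\bigr]-2-\frac{4H}{m^2}.
\label{constr}
\end{equation}
That the lapse and shift are fixed algebraically is a known feature of massive
gravity \cite{ghost}.

Take $h_{ij}$ and $K_{ij}$ from the metric with $\phi=\eps u_1$, and define
$N^\mu$ by (\ref{constr}). The quantities $h_{ij}$ and
$\tilde g^{0\nu}=\sqrt{\det h}\,N^\nu$ determine the whole metric. Their time
derivatives are determined by $K_{ij}$ and by (\ref{gauge}), respectively.
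This gives Cauchy data which satisfy the constraints exactly, vanish for
$r\ge2a$ and share the spatial symmetries of $S$. The field $\eps u_1$
satisfies (\ref{gauge}) exactly and (\ref{constr}) up to $O(\eps^2)$. So the
new data differ from those of $\eps u_1$ by $O(\eps^2)$, with all derivatives.

Let $v$ be the solution with these data of the reduced system
\begin{equation}
\D v^{\mu\nu}+v^{\alpha\beta}\pa_\alpha\pa_\beta v^{\mu\nu}
=F^{\mu\nu}(v,\pa v).
\label{red}
\end{equation}
It is obtained from (\ref{tau}) with $T=0$ by omitting the terms that contain
$Y^\nu=\pa_\mu v^{\mu\nu}$; the function $F$ vanishes to second order. The
standard argument for harmonic coordinates \cite{CB} shows that $Y=0$. In
detail, a solution of (\ref{red}) satisfies
\[
2(-g)\E^{\mu\nu}=\tilde g^{\mu\nu}\pa_\alpha Y^\alpha
-\tilde g^{\mu\alpha}\pa_\alpha Y^\nu-\tilde g^{\nu\alpha}\pa_\alpha Y^\mu
+(\text{undifferentiated terms linear in }Y).
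\]
Moreover
$\nabla^\mu M_{\mu\nu}=\gamma_{\nu\lambda}\nabla^\mu\nabla_\mu x^\lambda
=\gamma_{\nu\lambda}Y^\lambda/\sqrt{-g}$, where the $x^\lambda$ are treated as
scalars. The Bianchi identity thus gives a linear homogeneous wave system for
$Y$. At $t=a$ we have $Y=0$, and $\E^{0\nu}=0$ gives $\pa_tY=0$. Hence $Y=0$
everywhere, and $v$ solves the RTG equations in vacuum.

That $v$ exists for all time follows by Klainerman's method \cite{Kl,Hor}. Its
applicability to fields with ghosts was recently stressed by Held \cite{Held}.
We give the estimate, since the sharp decay rate is needed. Shift $t$
temporarily so that the data are given at $t=s_0=2a+1$. Then $v$ is supported
in the cone $r\le t-1$, where $s=\sqrt{t^2-r^2}$ obeys $s\le t\le s^2$. On the
hyperboloid $\Sigma_s$, with $L_i=x^i\pa_t+t\pa_i$, the energy is
\[
E(s,f)=\int_{\Sigma_s}\Bigl[\frac{s^2}{t^2}|\pa_tf|^2
+\frac1{t^2}\sum_i|L_if|^2+m^2|f|^2\Bigr]d^3x .
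\]
It controls the $L^2$ norms of $f$ and $(s/t)\pa f$. Put
$\N(s)^2=\sum_{|I|\le8}E(s,Z^Iv)$, where $Z^I$ is a product of $|I|$ operators
$\pa_\alpha$ or $L_i$. The Sobolev inequality on hyperboloids
\cite[Ch.~VII]{Hor},
\[
\sup_{\Sigma_s}t^{3/2}|f|\le C\sum_{|I|\le2}\|L^If\|_{L^2(\Sigma_s,\,d^3x)},
\]
gives $|Z^Iv|\le C\N t^{-3/2}$ for $|I|\le6$.

The operators $Z$ commute with $\D$, and their commutators with $\pa_\alpha$
are constant combinations of the $\pa_\beta$. So
$(\D+v^{\alpha\beta}\pa_\alpha\pa_\beta)Z^Iv=F_I$, where every term of $F_I$
has at least two factors and at most one factor of order greater than six.
While $\N$ is small, this yields
\[
|F_I|\le C\N t^{-3/2}\sum_{|I'|\le8}|Z^{I'}v|_1,\qquad
\|F_I\|_{L^2(\Sigma_s)}\le C\N^2s^{-3/2}.
\]
Multiply the equation by $\pa_tZ^Iv$ and integrate between two hyperboloids,
using $dt\,d^3x=(s/t)\,ds\,d^3x$. The coefficient $v^{\alpha\beta}$ changes
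the boundary energies by a relative amount of at most
$C\sup|v|(t/s)^2\le C\N$. It also produces a volume term of at most
$C\N^2\sup|\pa v|(t/s)\le C\N^3s^{-3/2}$ per unit $s$. Therefore
\[
\N(s)^2\le C\N(s_0)^2+C\int_{s_0}^s\N(s')^3\,s'^{-3/2}\,ds' .
\]
Inside the cone, $\Sigma_{s_0}$ lies in a bounded time interval, so local
existence gives $\N(s_0)\le C\eps$. The continuity argument now gives a global
solution with $\N\le C\eps$.

Return to the original time and put $w=v-\eps u_1$. We have shown that
\begin{equation}
|v|_2\le C\eps(1+t)^{-3/2},\qquad \|\D w\|=\|\D v\|\le C\eps^2(1+t)^{-3/2}.
\label{decay}
\end{equation}
On bounded time intervals, the linear energy estimates for $w$ give
$w=O(\eps^2)$ with all derivatives.

Next we attach $v$ to a source which is initially at rest. Let $\eta(t)$ be
smooth, with $\eta=0$ for $t\le a$ and $\eta=1$ for $t\ge a+1$. Put
$u=\eps u_1+\eta w$, so that $\pa_\mu u^{\mu\nu}=\eta'w^{0\nu}$. This
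divergence is cancelled by that of the diagonal tensor
\[
z^{00}=-\int_{-\infty}^t\eta'w^{00}\,dt,\qquad
z^{ii}=-\eta'\int_{-\infty}^{x^i}w^{0i}\,dx^i\quad(\text{no sum}).
\]
Because $w^{0i}$ is odd in $x^i$, the tensor $z$ is supported in the ball
$r\le R_0=2a+1$. It is $O(\eps^2)$, vanishes for $t\le a$ and is static for
$t\ge a+1$. For any function $X(\bx)$, the field
\begin{equation}
\phi=\chi+u,\qquad \chi^{\mu\nu}=z^{\mu\nu}+X(\bx)\,\delta^\mu_0\delta^\nu_0
\label{sol}
\end{equation}
satisfies (\ref{gauge}) exactly and is static for $t\le0$. Following Synge
\cite{Syn}, we define $T^{\mu\nu}$ by (\ref{field}). It is then covariantly
conserved, by the Bianchi identity and (\ref{gauge}).

For $t\le a+1$ the field $u$ is confined to the ball, and
$16\pi T=\D\phi+O(|\phi|_2^2)$. For $t\ge a+1$ we have $u=v$ and $\E[v]=0$, so
\[
16\pi T=\D\chi+O\bigl((|v|_2+|\chi|_2)\,|\chi|_2\bigr).
\]
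We make two choices of $X$.

(a) Take $X=0$. Then $T=0$ outside the ball at all times, and
$T=\eps S+O(\eps^2)$ uniformly.

(b) Fix $0<\kappa<m$ and put $f_0=\exp(-\kappa\sqrt{1+r^2})$, so that
$(m^2-\Delta)f_0\ge(m^2-\kappa^2)f_0$. Choose a smooth radial function
$\varrho(\bx)\ge20|S|$ supported in $r<a$. Let $X_1$ be its Yukawa potential,
$(m^2-\Delta)X_1=16\pi\varrho$, which obeys $|X_1|_2\le Cf_0$. Take
$X=\eps X_1+\Lambda\eps^2f_0$ with $0<\Lambda\le1/\eps$. Then
$|\chi|_2\le C\eps f_0$, and
\[
T^{\mu\nu}=\Bigl[\eps\varrho+\frac{\Lambda\eps^2}{16\pi}(m^2-\Delta)f_0\Bigr]
\delta^\mu_0\delta^\nu_0+\eps S^{\mu\nu}+O(\eps^2f_0),
\]
where the constant in the remainder does not depend on $\Lambda$. Choose
$\Lambda$ large and then $\eps$ small. The last two terms together are then
everywhere less than a tenth of the positive square bracket. Since the metric
is within $O(\eps)$ of $\gamma_{\mu\nu}$, the dominant and strong energy
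conditions hold everywhere.

In both cases (\ref{class}) holds. Also $u=0$ for $t\le0$ and
$\D u=16\pi\eps S+\D(\eta w)$. By (\ref{decay}) and Duhamel's formula,
\begin{equation}
A=\eps\hat S+O(\eps^2)\quad\text{in }L^2(d^3k).
\label{amp}
\end{equation}

The total flux can be found at finite distances too. For a sphere of radius
$R>R_0$, the flux over $0<t<\infty$ equals the decrease of
$\int_{r<R}\tau^{00}d^3x$. The initial and final static fields coincide near
the sphere, and the derivative term in $\tau^{00}$ is a spatial divergence. So
(\ref{tau}) gives for this flux
\begin{equation}
J=-\frac{m^2}{16\pi}\int z^{00}\big|_{t\ge a+1}\,d^3x
=\frac{m^2}{16\pi}\int v^{00}\,d^3x .
\label{Jtot}
\end{equation}
Here we used that $\int w^{00}d^3x$ is constant and $\int u_1^{00}d^3x=0$,
both by (\ref{gauge}). The result does not depend on $R$, and by (\ref{tau})
it is also the total energy of $v$. Stopping the observation at $t=R^3$
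changes it by $O(R^{-3/2})$, by (\ref{decay}). Hence $J=J[1]$.

Now let $\sigma(t,r)\ge0$ be a smooth, nonzero, spherically symmetric function
with compact support in $\{0<t<a,\ r<a\}$, where $a<\pi/m$. Then
$\hat\sigma\ne0$ near $k=(m,\mathbf 0)$. Take
\begin{equation}
S^{\mu\nu}=(\pa^\mu\pa^\nu-\gamma^{\mu\nu}\pa_\alpha\pa^\alpha)\sigma,\qquad
\hat S^{\mu\nu}=(m^2\gamma^{\mu\nu}-k^\mu k^\nu)\hat\sigma .
\label{example}
\end{equation}
For this source $\langle\hat S,\bar{\hat S}\rangle=-\frac32m^4|\hat\sigma|^2$.
The wave $u$ is spherically symmetric, so $dJ/d\Omega$ does not depend on
direction. Equations (\ref{flux}) and (\ref{amp}) give
\begin{equation}
\frac{dJ}{d\Omega}=-\frac{3m^4\eps^2}{4\pi^2}
\int_m^\infty\!d\omega\,\omega^2q\,|\hat\sigma|^2+O(\eps^3)<0 .
\label{neg}
\end{equation}
In the same normalization, the formula of \cite{Los,GLM06} gives this leading
term with the opposite sign. We have proved the following.

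\medskip
\textbf{II.} \textit{For every $S$ as above and all small $\eps$, the RTG
equations have global solutions which are static for $t\le0$ and radiate with
the amplitude (\ref{amp}). The source can be chosen either to vanish outside a
fixed ball, or to satisfy the dominant and strong energy conditions and be
$O(\eps^2e^{-\kappa r})$ outside that ball. For the choice (\ref{example}) the
flux is negative in every direction, the same negative total energy crosses
every sphere enclosing the ball, and the vacuum solution $v$ has negative
total energy.}
\medskip

We turn to the causality condition, which requires the light cone of
$g_{\mu\nu}$ to lie within that of $\gamma_{\mu\nu}$. Passing to the dual
cones, it implies
\begin{equation}
\phi^{\mu\nu}\xi_\mu\xi_\nu\ge0\qquad\text{whenever}\quad
\gamma^{\mu\nu}\xi_\mu\xi_\nu=0 .
\label{caus}
\end{equation}
In \cite{GLM09} this was imposed on a weak plane wave, but only for the two
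null directions along the wave. It was found to remove the negative term and
to leave the transverse waves. Pitts and Schieve \cite{PS01} had observed that
linear plane waves generically violate the condition. Chugreev \cite{Chu}
replied that the static field of the source and the cosmological background
outweigh the wave. We derive an estimate which uses the nonlinear equations
and assumes nothing about the form of the field.

Suppose that (\ref{field}), (\ref{gauge}) and (\ref{caus}) hold in a
four-dimensional Euclidean ball of radius $\rho\ge2$ about a point $x_0$, and
that $|\phi|_2\le\delta$ and $|T|\le T_*$ there. The small number $\delta$
will depend only on $m$. Write
$\phi^{\mu\nu}=\psi^{\mu\nu}+\frac14\gamma^{\mu\nu}\varphi$ with $\psi$
traceless, and put $e=|\phi|^2+|\pa\phi|^2$. Equation (\ref{tau}) has the form
\begin{equation}
\D\phi=16\pi(-g)T+Q+\pa_\alpha V^\alpha,\qquad |Q|+|V|\le Ce .
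\label{struct}
\end{equation}

The average of $\phi^{\mu\nu}\xi_\mu\xi_\nu=\psi^{\mu\nu}\xi_\mu\xi_\nu$ over
$\xi=(1,\bn)$ is $p=\phi^{00}+\frac13\sum_i\phi^{ii}$. The average of
$|\psi^{\mu\nu}\xi_\mu\xi_\nu|$ is a norm on traceless tensors, because a
quadratic form vanishing on the null cone is a multiple of $\gamma$. So
(\ref{caus}) and (\ref{gauge}) give, respectively,
\begin{equation}
|\psi|\le Cp,\qquad |\pa\varphi|\le C|\pa\psi| .
\label{two}
\end{equation}

Let $W_0=\exp(-c_0\sqrt{1+|x-x_0|^2})$. Fix $c_0>0$ so small that
$\D W_0\ge\frac12m^2W_0$; note that $|W_0|_2\le CW_0$. Let $W$ be $W_0$ times
a smooth cutoff which falls from one to zero in the outer unit layer of the
ball. In the integrations by parts below, all terms containing $T$ or a
derivative of the cutoff are bounded by $C\Xi$, where
\[
\Xi=T_*+\rho^3e^{-c_0\rho}.
\]
Multiply the equation for $p$ contained in (\ref{struct}) by $W$, and move all
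outer derivatives onto $W$. With (\ref{two}) this gives
\begin{equation}
\int W|\psi|\le C\int Wp\le C\int We+C\Xi .
\label{e1}
\end{equation}
One integration by parts, together with $|\psi|_2\le C\delta$, gives
\begin{equation}
\int W\bigl(|\psi|^2+|\pa\psi|^2\bigr)\le C\delta\int W|\psi|+C\Xi .
\label{e2}
\end{equation}
Next multiply the trace of (\ref{struct}) by $W\varphi$ and integrate by
parts:
\[
m^2\!\int W\varphi^2\le C\int W\bigl(|\pa\varphi|^2
+|\varphi||\pa\varphi|\bigr)+C\delta\int We+C\Xi .
\]
By the Cauchy inequality and (\ref{two}), it follows that
\begin{equation}
\int W\bigl(\varphi^2+|\pa\varphi|^2\bigr)
\le C\int W|\pa\psi|^2+C\delta\int We+C\Xi .
\label{e3}
\end{equation}

Together, (\ref{e1})--(\ref{e3}) yield $\int We\le C\delta\int We+C\Xi$. We
fix $\delta\le1$ with $C\delta\le\frac12$ and obtain $\int We\le C\Xi$. If
$|\phi|_1=\lambda$ at $x_0$, the bound on second derivatives gives
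$|\phi|_1\ge\lambda/2$ on a ball of radius $c\lambda$. Then
$\int We\ge c\lambda^6$, and hence
\begin{equation}
|\phi|_1(x_0)\le C\bigl(T_*+\rho^3e^{-c_0\rho}\bigr)^{1/6}.
\label{local}
\end{equation}

Apply this to a solution with the properties (\ref{class}) which satisfies
(\ref{caus}) at large $r$. At points with large $r$ and $t\ge r/2$, take
$\rho=r/4$; this gives $|u|_1\le Ce^{-cr}$. At points with large $r$ and
$t<r/2$ we have $u=0$. Since also $|u|_1\le C(1+t)^{-3/2}$, the norm
$\|u\|+\|\pa u\|$ tends to zero, and so $A=0$. Letting $\rho\to\infty$ in
(\ref{local}) also settles the case without sources.

\medskip
\textbf{III.} \textit{A solution with the properties (\ref{class}) which obeys
the causality condition at large distances emits no radiation of any
polarization: $A=0$. A vacuum solution which obeys the condition and satisfies
$|\phi|_2\le\delta$ throughout space-time is $\phi=0$.}
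\medskip

Thus neither the static field of the source nor the nonlinear terms can
reconcile radiation with (\ref{caus}). The condition is not even preserved in
time. The solutions (b) satisfy it strictly for $t\le0$, because $X>0$, and
they violate it later whenever $A\ne0$.

The causality condition does, however, fix the sign of the total energy.
Consider a solution on the whole of Minkowski space which satisfies
(\ref{caus}) everywhere. Suppose that outside some fixed ball, at all times,
$|T|\le Ce^{-\kappa r}$ and $|\phi|_2\le\delta$. We call such a system
isolated. Inside the ball the field may be arbitrarily strong, and no energy
condition is imposed. Any field $\phi^{\mu\nu}=X\delta^\mu_0\delta^\nu_0$ with
static $X\ge0$ and $|X|_2\le Ce^{-\kappa r}$ is an example.

By (\ref{local}) with $\rho=r/2$, we have $|\phi|_1\le Ce^{-cr}$ at large $r$,
uniformly in time. In particular the flux through distant spheres is
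exponentially small. For $\nu=0$ the derivative term in (\ref{tau}) is a
spatial divergence, so the total four-momentum is
\begin{equation}
P^\mu=\int\tau^{\mu0}d^3x=\frac{m^2}{16\pi}\int\phi^{\mu0}d^3x .
\label{P}
\end{equation}
Derivative-free expressions for the Poincar\'e generators of this theory were
obtained in \cite{ST}. For a unit vector $\bn$, put $\xi_\mu=(1,-\bn)$. The
current $\phi^{\mu\nu}\xi_\nu$ is conserved, by (\ref{gauge}), and decays
exponentially. Its flux through the plane $t=t_0$ therefore equals its flux
through the null plane $t=t_0+\bn\bx$:
\begin{equation}
P^0-\bn\mathbf P=\frac{m^2}{16\pi}\int
\phi^{\mu\nu}(t_0+\bn\bx,\bx)\,\xi_\mu\xi_\nu\,d^3x\ \ge0 .
\label{null}
\end{equation}
A related link between the retardation of light and positivity of mass in
general relativity is due to Penrose, Sorkin and Woolgar \cite{PSW}.

Suppose that equality holds in (\ref{null}) for some $\bn$, which we take
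along the third axis. Use the coordinates $x^\pm=t\pm x^3$ and $x^j$, with
$j,l=1,2$. Since $t_0$ is arbitrary, $\phi^{--}=0$ everywhere. Apply
(\ref{caus}) to the null covectors $dx^-+2y_jdx^j+|y|^2dx^+$. For small $y$ it
gives
\[
4y_j\phi^{-j}+2|y|^2\phi^{-+}+4y_jy_l\phi^{jl}+O(|y|^3)\ge0 ,
\]
whence $\phi^{-j}=0$. Equation (\ref{gauge}) now gives $\pa_+\phi^{+-}=0$, and
the decay gives $\phi^{+-}=0$. So the matrix $\phi^{jl}$ is nonnegative.

Multiply the equation $\pa_+\phi^{+j}+\pa_l\phi^{lj}=0$ by $x^j$, sum over
$j$, and integrate over a plane $x^-=\mathrm{const}$. The result is
$\int(\phi^{11}+\phi^{22})=0$, so $\phi^{jl}=0$. The remaining equations
(\ref{gauge}) give in turn $\pa_+\phi^{+j}=0$ and $\pa_+\phi^{++}=0$, and by
the decay these components vanish too. This proves the last result.

\medskip
\textbf{IV.} \textit{For an isolated system obeying the causality condition,
however strong its interior field, $P^0>|\mathbf P|$ unless $\phi$ and $T$
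vanish identically.}
\medskip

Two limits of these results should be noted. The sources in II are specified
by their energy-momentum tensors rather than by an equation of state, and the
version satisfying the energy conditions has an exponentially small tail.
Also, all four statements concern fields that approach Minkowski space, which
is the setting of \cite{Los,GLM06,GLM09}; the cosmological background of
\cite{Chu} is not covered. In this setting the alternative is complete. If the
causality condition is imposed, an isolated system has positive energy but
cannot radiate. If it is not imposed, the flux is given by (\ref{flux}) and
can have either sign.

\begin{thebibliography}{99}

\bibitem{Los} Yu.\,M.~Loskutov, Theor. Math. Phys. \textbf{107} (1996) 686;
see also \textbf{89} (1991) 1119.

\bibitem{GLM06} S.\,S.~Gershtein, A.\,A.~Logunov, M.\,A.~Mestvirishvili,
\textit{On gravitational flow in the Relativistic Theory of Gravitation},
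arXiv:gr-qc/0608015.

\bibitem{GLM09} S.\,S.~Gershtein, A.\,A.~Logunov, M.\,A.~Mestvirishvili,
Theor. Math. Phys. \textbf{160} (2009) 1096; arXiv:0810.4393.

\bibitem{ghost} V.\,I.~Zakharov, JETP Lett. \textbf{12} (1970) 312;
H.~van Dam, M.~Veltman, Nucl. Phys. B \textbf{22} (1970) 397;
D.\,G.~Boulware, S.~Deser, Phys. Rev. D \textbf{6} (1972) 3368.

\bibitem{lin} L.\,S.~Finn, P.\,J.~Sutton, Phys. Rev. D \textbf{65} (2002)
044022; T.\,K.~Poddar, S.~Mohanty, S.~Jana, arXiv:2105.13335.

\bibitem{PS07} J.\,B.~Pitts, W.\,C.~Schieve, Theor. Math. Phys. \textbf{151}
(2007) 700; arXiv:gr-qc/0503051.

\bibitem{Dol} J.\,D.~Dollard, Commun. Math. Phys. \textbf{12} (1969) 193.

\bibitem{CB} Y.~Four\`es-Bruhat, Acta Math. \textbf{88} (1952) 141.

\bibitem{Kl} S.~Klainerman, Comm. Pure Appl. Math. \textbf{38} (1985) 631.

\bibitem{Hor} L.~H\"ormander, \textit{Lectures on Nonlinear Hyperbolic
Differential Equations}, Springer, 1997.

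\bibitem{Held} A.~Held, \textit{Global stability of ghostly field theories:
Classical scattering in $(N+1)$ dimensions}, arXiv:2509.18049.

\bibitem{Syn} J.\,L.~Synge, \textit{Relativity: The General Theory},
North-Holland, 1960.

\bibitem{PS01} J.\,B.~Pitts, W.\,C.~Schieve, arXiv:gr-qc/0111004 and
arXiv:gr-qc/0406102.

\bibitem{Chu} Yu.\,V.~Chugreev, Theor. Math. Phys. \textbf{138} (2004) 292.

\bibitem{ST} V.\,O.~Soloviev, M.\,V.~Tchichikina, \textit{Ultralocal energy
density in massive gravity}, arXiv:1106.5709.

\bibitem{PSW} R.~Penrose, R.\,D.~Sorkin, E.~Woolgar, \textit{A positive mass
theorem based on the focusing and retardation of null geodesics},
arXiv:gr-qc/9301015.

\end{thebibliography}

\end{document}
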